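\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathcal P}
\newcommand{\cont}{\mathfrak c}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\col}{col}

\title[A universal linear order of size continuum]
{Forcing a universal linear order of size continuum with $2^{<\cont}$ large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a universal linear order of cardinality $\cont=2^{\aleph_0}$ can exist while $2^{<\cont}>\cont$. For example, there can be one when $\cont=\aleph_2$ and $2^{\aleph_1}$ is arbitrarily large. By a theorem of Kojman and Shelah, a regular continuum with this property must be the successor of an uncountable regular cardinal. We show that every such value is possible.
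\end{abstract}

\maketitle

\section{Introduction}

Cantor showed that every countable linear order embeds into the rationals. Hausdorff's work on $\eta_\alpha$--sets (\cite{H}), and later the theory of saturated and special models (see \cite{CK}), extended this to every infinite cardinal $\mu$ with $2^{<\mu}=\mu$. For such $\mu$ there is a linear order of size $\mu$ which is \emph{universal}, meaning that all linear orders of that size embed into it. In particular, both CH and Martin's Axiom provide a universal linear order of size continuum. It is natural to ask whether such an order can exist without the equation $2^{<\cont}=\cont$.

Below the continuum, cardinal arithmetic does not tell the whole story. Shelah proved in \cite{Sh100} that a universal linear order of size $\aleph_1$ is consistent with $\cont=\aleph_2$. For graphs, and for other classes with strong amalgamation properties, there are similar results at larger cardinals (\cite{Sh175a}, \cite{Me}). Linear orders turned out to be much more constrained. Kojman and Shelah proved the following in ZFC.

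\begin{theorem}[{\cite[Theorem 3.10]{KS}}]\label{KS}
If $\mu$ is regular and $\theta^+<\mu<2^\theta$ for some cardinal $\theta$, then there is no universal linear order of size $\mu$.
\end{theorem}

For regular $\cont$ this answers our question negatively in all configurations but one, namely
$$\cont=2^{<\lambda}=\lambda^+<2^\lambda$$
with $\lambda$ regular and uncountable (see Section \ref{applications}). The first instance is $2^{\aleph_0}=\aleph_2<2^{\aleph_1}$. As far as we know, this configuration has remained undecided.

There are two obstacles to a consistency proof. First, club guessing on the ordinals of cofinality $\lambda$ can rule out a universal order of size $\lambda^+$, and it survives $\lambda^+$--c.c.\ forcing (see \cite[\S3]{Sh457}). So the forcing must be able to add substantially new clubs of $\lambda^+$. Second, the usual iterations at $\lambda^+$ have conditions of size less than $\lambda$ and force $\lambda^{<\lambda}=\lambda$, whereas we need $\lambda^{\aleph_0}>\lambda$. Adding reals at the end creates new linear orders, and nothing in general embeds them into the old universal order.

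We prove that the remaining configuration does occur.

\begin{theorem}\label{main}
Let $\lambda$ be an uncountable cardinal with $\lambda^{<\lambda}=\lambda$ and $2^\lambda=\lambda^+$, and let $\kappa$ be an infinite cardinal with $\kappa^{\lambda^+}=\kappa$. There is a cofinality--preserving generic extension in which $2^{\aleph_0}=\lambda^+$, $2^\lambda=\kappa$, and there is a universal linear order of size $2^{\aleph_0}$.
\end{theorem}

Our forcing is an iteration of length $\kappa$ with side conditions, followed by $\lambda^+$ Cohen reals. The iteration anticipates these reals by working with Cohen names throughout. It first adds a name for a set $U$ of $\lambda^+$ transfinite sequences of integers. Each later stage adds a name for an embedding into $U$ of the tree $2^{<\lambda^+}$ of an intermediate model. The conditions are arranged so that, at the height $\delta$ of a side condition, the part of an embedding lying below $\delta$ depends only on the first $\delta$ Cohen reals. A branch which leaves this part at a length of small cofinality is then controlled by its initial segments. A branch which leaves it at a length of cofinality $\lambda$ is sent to a generic sequence, which we call a port. The main point in the preservation of $\lambda^+$ is that the ports can be extended, one at a time, so as to follow their branches.

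Several ingredients come from earlier work. From Shelah's construction of universal graphs (\cite{Sh175a}; see also \cite{Me}) we take the use of a generic target, of almost disjoint ranges, and of images lying above the place where their preimages are decided. Models as side conditions are due to Todor\v{c}evi\'c (\cite{T}). Iterations in which one side condition constrains many coordinates, while the working part has small support, were developed by Asper\'o and Mota (\cite{AM}) and, for uncountable models, by Asper\'o (\cite{A}). We use this device, with a colouring of the coordinates in place of isomorphisms between models. Nodes at which a branch exits a model also figure in the work of Ben-Neria, Magidor and V\"a\"an\"anen on wide Aronszajn trees (\cite{BMV}). Conditions made of names for initial segments of a Cohen extension go back to Mitchell (\cite{Mi}).

Section \ref{models} prepares the ground model. In Section \ref{sketches} we define $U$ and study the approximations to a single embedding. Section \ref{iteration} defines the iteration and collects its elementary properties. Theorem \ref{main} is proved in Section \ref{proof}, and Section \ref{applications} combines it with Theorem \ref{KS}. Our notation for forcing is that of \cite{K}.

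\section{Models and colours}\label{models}

Fix $\lambda$ and $\kappa$ as in Theorem \ref{main} and let $\mu=\lambda^+$. A set is \emph{small} if it has size less than $\lambda$.

List $[\kappa]^{\le\mu}$ as $\langle y_\alpha:\alpha<\kappa\rangle$, with each set occurring cofinally often, and define recursively
$$a_\alpha=\bigcup\{a_\beta\cup\{\beta\}:\beta\in y_\alpha\cap\alpha\}.$$
Call $a\subseteq\kappa$ \emph{closed} if $a_\beta\subseteq a$ for all $\beta\in a$. Each $a_\alpha$ is a closed subset of $\alpha$ of size at most $\mu$. Since $\cf(\kappa)>\mu$, every subset of $\kappa$ of size at most $\mu$ is included in some $a_\alpha$.

Fix surjections $e_\alpha:\mu\to a_\alpha\cup\{\alpha\}$. For $\varepsilon<\mu$ let $a_\alpha^\varepsilon=a_\alpha\cap e_\alpha[\varepsilon]$. For $Y\subseteq\kappa$ let $\cl_\varepsilon(Y)$ be the closure of $Y$ under the maps $\beta\mapsto e_\beta(\xi)$, $\xi<\varepsilon$.

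\begin{lemma}\label{prep}
There is a ${<}\mu$--closed, $\mu^+$--c.c.\ forcing of size $\kappa$ adding functions $z_\beta:\mu\to\lambda$, for $\beta<\kappa$, with the following property. If $Y\subseteq\kappa$ is finite, then for all large enough $\varepsilon<\mu$ the map $\beta\mapsto z_\beta(\varepsilon)$ is injective on $\cl_\varepsilon(Y)$.
\end{lemma}

\begin{proof}
Conditions are triples $(\gamma,Y,f)$ with $\gamma<\mu$, $Y\in[\kappa]^{\le\lambda}$ and $f:Y\times\gamma\to\lambda$. An extension $(\gamma',Y',f')$ enlarges the three components in such a way that, for all $\varepsilon\in[\gamma,\gamma')$, we have $\cl_\varepsilon(Y)\subseteq Y'$ and $f'(\cdot,\varepsilon)$ is injective on $\cl_\varepsilon(Y)$. As these closures have size at most $\lambda$, both $\gamma$ and $Y$ can be increased at will. Unions give lower bounds for chains of length less than $\mu$. Two conditions with the same $\gamma$ and compatible functions are compatible, so the chain condition follows from $2^\lambda=\mu$ and the $\Delta$--system lemma.
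\end{proof}

This forcing preserves cofinalities, our arithmetical assumptions and the covering property of the sets $a_\alpha$. From now on $V$ denotes the resulting extension. Fix a sufficiently large regular cardinal $\chi$.

\begin{definition}
A \emph{model} is an $N\prec H(\chi)$ of size $\lambda$ which is closed under sequences of length less than $\lambda$ and contains $\lambda$ and $\langle a_\alpha,e_\alpha,z_\alpha:\alpha<\kappa\rangle$. Its \emph{height} is $\delta_N=N\cap\mu$.
\end{definition}

Every member of $H(\chi)$ belongs to a model. If $N$ is a model, then $\delta_N$ is an ordinal of cofinality $\lambda$, and $a_\alpha\cap N=a_\alpha^{\delta_N}$ for $\alpha\in N\cap\kappa$.

\begin{lemma}\label{colours}
If $N$ is a model and $\delta_N\le\varepsilon<\mu$, then $\beta\mapsto z_\beta(\varepsilon)$ is injective on $\cl_\varepsilon(N\cap\kappa)$.
\end{lemma}

\begin{proof}
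Any two members of this set lie in $\cl_\varepsilon(Y)$ for a finite $Y\in N$. By elementarity, the threshold which Lemma \ref{prep} gives for $Y$ is less than $\delta_N$.
\end{proof}

\section{Partial embeddings into a generic order}\label{sketches}

Let $\CC$ be the poset of finite partial functions from $\mu$ to $2$, and let $\CC_\xi$ consist of those with domain included in $\xi$. We write $G$ for the $\CC$--generic filter and $G_\xi$ for $G\cap\CC_\xi$. We will need the following well--known fact.

\begin{lemma}\label{fresh}
Suppose $\cf(\ell)=\lambda$, $x\in2^\ell\cap V[G]$, and all proper initial segments of $x$ are in $V[G_\xi]$. Then $x\in V[G_\xi]$.
\end{lemma}

\begin{proof}
Work in $V[G_\xi]$, below a condition forcing the hypothesis. For $j$ in a cofinal subset of $\ell$ of order type $\lambda$, choose $d_j$ deciding $x\res j$. Thin out to a $\Delta$--system with a common restriction to the root. The decided values cohere. The common restriction forces that unboundedly many $d_j$ are in the generic filter, so it decides $x$.
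\end{proof}

\subsection{The order}

\begin{definition}
A \emph{port} is a tuple $u=(|u|,b(u),\ell(u),\col(u),i)$ such that $\ell(u)\le b(u)\le|u|<\mu$, both $\ell(u)$ and $b(u)$ have cofinality $\lambda$, and $\col(u),i<\lambda$. We call $|u|$ the \emph{level} of $u$.

A \emph{symbol} is an integer or a formal sum $u+k$ of a port and an integer. A \emph{symbol name} is a function from a maximal antichain of $\CC$ into the symbols. A \emph{term} of length $h<\mu$ is a function $\tau$ from $h$ into the symbol names such that $h$ is the union of a small family of intervals on which $\tau$ is constant.

A term is \emph{below} $\eta$ if its length is less than $\eta$, the Cohen conditions occurring in it are in $\CC_\eta$, and the ports occurring in it have level less than $\eta$.
\end{definition}

A term is determined by a small amount of data. Hence there are $\mu$ terms, and a model $N$ contains exactly the terms below $\delta_N$.

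A \emph{stem system} is a function $t$ assigning to every port $u$ a term $t(u)$ below $b(u)$ of length less than $\ell(u)$, with $t(u)$ empty outside a small set of ports. Stem systems are ordered by coordinatewise end--extension. A generic filter yields, for every $u$, a sequence $t^*(u)$ of length $\ell(u)$ whose proper initial segments are terms below $b(u)$. By density:
\begin{itemize}
\item[(G1)] Given a port $u$ and a term $\rho$ below $b(u)$ of length less than $\ell(u)$, there is a port $v$ with the same first four coordinates as $u$ such that $\rho\subseteq t^*(v)$.
\item[(G2)] If $u\ne v$ and $\ell(u)=\ell(v)$, then there is $j$ such that $t^*(u)(j)$ is a name for $0$ and $t^*(v)(j)$ is a name for $1$.
\end{itemize}

Given $t^*$ and $G$, each term $\tau$ has a \emph{value} $[\tau]$, a sequence of integers of the same length. If $G$ interprets $\tau(j)$ as $k$, then $[\tau](j)=k$. If it interprets $\tau(j)$ as $u+k$, then $[\tau](j)=[u](j)+k$. Here $[u]$ is the value of $t^*(u)$, computed by the same rule, and $[u](j)$ is read as $0$ for $j\ge\ell(u)$. This is a recursion on levels, since $t^*(u)$ mentions only ports of level less than $b(u)$.

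Our universal order will be the set $U$ of values of terms. It is ordered lexicographically, with a sequence preceding its proper extensions. Clearly $|U|\le\mu$.

\subsection{Sketches}

The next definition is relative to a function $z:\mu\to\lambda$, ordinals $\ell_\nu\le\nu$ for $\nu<\mu$, and sets $E_0\supseteq E_1\supseteq E_2$ of ordinals in $\mu$ of cofinality $\lambda$.

\begin{definition}
A \emph{sketch} is a triple $w=(g,\psi,\Lambda)$ of small sets with the following properties.
\begin{itemize}
\item[(A)] $\Lambda\subseteq E_2$. Its members are the \emph{heights} of $w$.
\item[(B)] $\psi$ is a nondecreasing partial function from $\mu$ into $E_1$, with $\xi<\psi(\xi)$ and $[\xi,\psi(\xi)]\cap\Lambda=\emptyset$. The pairs $(\xi,\psi(\xi))$ are the \emph{caps} of $w$.
\item[(C)] The members of $g$ are the \emph{entries} of $w$, and are of two kinds. A \emph{plain entry} is a triple $(d,\nu,\tau)$, where $d\in\CC$, $\nu<\mu$ and $\tau$ is a term of length $\ell_\nu$. A \emph{port entry} is a triple $(d,\nu,u)$, where $u$ is a port, $d\in\CC_{b(u)}$, $\ell(u)=\ell_\nu$, $\nu<|u|\in E_0$ and $\col(u)=z(|u|)$.
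\item[(D)] Distinct port entries have ports of distinct levels.
\end{itemize}
\end{definition}

Let $\varphi=\psi\cup\mathrm{id}_\Lambda$. This is a nondecreasing function, and the members of its domain are called \emph{barriers}. If $\xi$ is a barrier and $\xi<\gamma\in\Lambda$, then $\varphi(\xi)<\gamma$.

A height or a cap is \emph{below} $\eta$ if the corresponding value of $\varphi$ is less than $\eta$. A plain entry $(d,\nu,\tau)$ is below $\eta$ if $d\in\CC_\eta$, $\nu<\eta$ and $\tau$ is below $\eta$. A port entry $(d,\nu,u)$ is below $\eta$ if $|u|<\eta$. An entry is \emph{$\eta$--tame} if it is below $\eta$ or is a port entry with $b(u)\le\eta$.

For the rest of this section we work in an extension $V'$ of $V$ with no new small sequences of ordinals, so that it has no new terms. We assume that $V'$ contains a generic $t^*$ and a sequence $\langle x_\nu:\nu<\mu\rangle$, where $x_\nu$ is a $\CC_\nu$--name for a binary sequence of length $\ell_\nu$.

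In $V'[G]$ we use the following terminology. Let $T_\xi$ be the set of proper initial segments of the sequences $x_\nu$, $\nu<\xi$. A sequence $x$ is \emph{$\xi$--old} if $x\subseteq x_\nu$ for some $\nu<\xi$. The \emph{base} of $x$ is the least $\xi$, if any, such that all proper initial segments of $x$ are in $T_\xi$. An entry $(d,\nu,\tau)$, of either kind, \emph{covers} $\sigma$ if $d\in G$ and $\sigma\subsetneq x_\nu$. It then gives $\sigma$ the \emph{offset}
$$[\tau](\lh\sigma)-x_\nu(\lh\sigma).$$

\begin{definition}
A sketch is \emph{valid} if the following hold.
\begin{itemize}
\item[(V1)] $\CC$ forces that any two entries covering the same sequence give it the same offset.
\item[(V2)] For each barrier $\xi$, $\CC$ forces that every covered member of $T_\xi$ is covered by a $\varphi(\xi)$--tame entry.
\item[(V3)] If $(d,\nu,u)$ is a port entry, then $x_\nu$ is equivalent to a $\CC_{b(u)}$--name, and there is a barrier $\xi$ with $\varphi(\xi)=b(u)$ such that $d$ forces $x_\nu$ to have base $\xi$. Moreover, for all $\eta\in\ran(\varphi)\cap[b(u),|u|]$, $d$ forces that $x_\nu$ is not $\eta$--old.
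\end{itemize}
\end{definition}

These clauses do not mention the sets $E_i$. They are preserved by unions of small increasing chains. We record two consequences for a valid sketch. By (V3) and $\nu<|u|$,
\begin{equation}\label{notheight}
\text{the level of a port entry is not in }\ran(\varphi).
\end{equation}
By (V1) and (G2), if $(d,\nu,u)$ and $(d',\nu',u')$ are distinct port entries, then
\begin{equation}\label{distinct}
d,d'\in G\text{ implies }x_\nu\ne x_{\nu'}.
\end{equation}

\begin{lemma}\label{glue}
Let $w=(g,\psi,\Lambda)$ and $w'=(g',\psi',\Lambda')$ be valid sketches with $\psi\subseteq\psi'$ and $\Lambda\subseteq\Lambda'$, and let $\Gamma\subseteq\Lambda$. Suppose that
\begin{itemize}
\item[(i)] every entry, cap or height of $w'$ not in $w$ is below some $\gamma\in\Gamma$;
\item[(ii)] every entry of $w$ which is $\gamma$--tame for some $\gamma\in\Gamma$ is in $g'$.
\end{itemize}
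Then $(g\cup g',\psi',\Lambda')$ is a valid sketch.
\end{lemma}

\begin{proof}
A port entry in $g\setminus g'$ has $b(u)>\gamma$ for all $\gamma\in\Gamma$. With (i) this gives (D) and (V3).

By (V1) and (V2) for $w$, if $\gamma\in\Gamma$ and $\sigma\in T_\gamma$ is covered by an entry in $g$, then $\sigma$ is covered, with the same offset, by an entry in $g\cap g'$. By (i), every sequence covered by an entry in $g'\setminus g$ lies in such a $T_\gamma$. So does every member of $T_\xi$, when $\xi$ is a barrier of $w'$ and not of $w$. Hence the remaining instances of (V1) and (V2) follow from the validity of $w'$.
\end{proof}

\subsection{Extending sketches}\label{extending}

We now also assume that $\mu$ is a cardinal in $V'$ and that the following hold there.
\begin{itemize}
\item[(H1)] For $i<2$, $E_i$ is unbounded in $\mu$ and in every member of $E_{i+1}$.
\item[(H2)] If $\nu<\eta\in E_0$ and $h\le\ell_\nu$, there is $\nu'<\eta$ such that $\CC$ forces $x_{\nu'}=x_\nu\res h$.
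\item[(H3)] Suppose $\ell,\xi<\mu$ and $d$ forces $\dot x\in2^\ell\cap V'[G_\xi]$. Then there are $d'\le d$ and $\nu$ such that $x_\nu$ is a $\CC_\xi$--name, $d'$ forces $\dot x=x_\nu$, and $d'\res\xi$ forces that $x_\nu$ is not $\eta$--old for any $\eta\in E_0\cap[\xi,\nu]$.
\end{itemize}

An \emph{extension} of a valid sketch is a valid sketch obtained from it by adding entries and caps. It is a \emph{$\xi$--extension} if everything added is below every height $\gamma\ge\xi$. In the following lemmas $w$ is a valid sketch.

\begin{lemma}\label{restrict}
Let $(d,\nu,u)$ be a port entry of $w$ and let $h<\ell(u)$. By adding plain entries below $b(u)$ we can obtain an extension in which $d$ forces that $x_\nu\res j$ is covered by an entry below $b(u)$ for all $j<h$.
\end{lemma}

\begin{proof}
By (V3) and (H2) there is a maximal antichain below $d$ in $\CC_{b(u)}$, each of whose members $d'$ forces $x_\nu\res h=x_{\nu'}$ for some $\nu'<b(u)$. Add the corresponding entries $(d',\nu',t^*(u)\res h)$. Whatever they cover was already covered, with the same offset, by $(d,\nu,u)$.
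\end{proof}

\begin{lemma}\label{barrier}
Every $\xi<\mu$ is a barrier of some $(\xi+1)$--extension of $w$.
\end{lemma}

\begin{proof}
Assume $\xi$ is not a barrier. If the next barrier $\xi'$ exists and is not a height, add the cap $(\xi,\psi(\xi'))$.

Otherwise let $\gamma$ be the next barrier, or $\mu$ if there is none. Consider a port entry $(d,\nu,u)$ with $b(u)=\gamma$. Then $d$ forces that $x_\nu$ has base $\gamma$, so by the c.c.c.\ there is $h<\ell(u)$ such that $d$ forces $x_\nu\res h\notin T_\xi$. Apply Lemma \ref{restrict} to each such entry and its $h$. After this, every covered member of $T_\xi$ is covered by an entry below $\gamma$ or by a port entry with $b(u)<\gamma$.

By (H1), choose $\eta\in E_1\cap(\xi,\gamma)$ such that all entries, caps and heights below $\gamma$ are below $\eta$, and add the cap $(\xi,\eta)$. We have just verified (V2) for it. For (V3), note that a port entry with $b(u)\le\eta\le|u|$ has $\gamma\le|u|$, and a sequence which is not $\gamma$--old is not $\eta$--old.
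\end{proof}

Let $y$ be a binary sequence and $\rho$ a term of the same length. We say that $(y,\rho)$ \emph{fits} $w$ if, for each $j<\lh y$ such that $y\res j$ is covered, the offset of $y\res j$ is $[\rho](j)-y(j)$.

\begin{lemma}\label{fit}
Let $\xi$ be a barrier, $\eta=\varphi(\xi)$ and $d\in\CC_\eta$. Let $y$ be a $\CC_\eta$--name for a binary sequence of length $h$ which $d$ forces to be $\xi$--old. There is a term $\rho$ below $\eta$ such that $d$ forces that $(y,\rho)$ fits $w$.
\end{lemma}

\begin{proof}
Note that $h<\xi$, and that $d$ forces all proper initial segments of $y$ to be in $T_\xi$. By (V1) and (V2), only $\eta$--tame entries need be considered. We attach to each of them a term below $\eta$.

To a plain entry we attach its own term. To a port entry below $\eta$ we attach the term of length $\ell(u)$ with constant symbol $u+0$. Suppose $(d',\nu,u)$ is a port entry with $b(u)\le\eta\le|u|$. By (V3), $d,d'\in G$ implies $x_\nu\not\subseteq y$. By the c.c.c.\ there is $h'<\ell(u)$ such that $d,d'\in G$ implies $x_\nu\res h'\not\subseteq y$. To this entry we attach $t^*(u)\res h'$.

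Well--order the $\eta$--tame entries. For $j<h$ we define a symbol in $V'[G_\eta]$. It is $0$ if $d\notin G$ or if no $\eta$--tame entry covers $y\res j$. Otherwise take the first one which does, with sequence $x_\nu$ and attached term $\tau$, and add $y(j)-x_\nu(j)$ to the symbol named by $\tau(j)$. This depends only on $G_\eta$, by tameness and (V3). Let $\rho(j)$ be a symbol name for it with conditions in $\CC_\eta$.

It remains to see that $\rho$ can be taken to be a term. Collect the endpoints of the intervals of the attached terms. Add, for each $\eta$--tame entry, the countably many possible lengths of the longest common initial segment of $x_\nu$ and $y$. This gives a small set of ordinals, and on each interval of its complement the above definition does not depend on $j$.
\end{proof}

Let $(*)_\xi$ be the statement that, for all $\nu<\xi$, every valid sketch has a $(\nu+1)$--extension with a plain entry of the form $(\emptyset,\nu,\tau)$.

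\begin{lemma}\label{approach}
Assume $(*)_\xi$, where $\xi$ is a barrier of $w$. Suppose $\cf(\ell)=\lambda$, $h_0<\ell$, and $d$ forces that $x\in2^\ell$ has base $\xi$. Then there are a $\xi$--extension of $w$ and $h\in(h_0,\ell)$ for which $d$ forces the following.
\begin{itemize}
\item[(i)] All proper initial segments of $x\res h$ are covered.
\item[(ii)] An entry which covers $x\res h$ covers all proper initial segments of $x$.
\item[(iii)] $x\res h\notin T_\zeta$ for every barrier $\zeta<\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w_0=w$. Given $w_n$ and $h_n$, clauses (ii) and (iii) hold for $w_n$ and all large enough $h<\ell$, because $w_n$ is small and $\CC$ is c.c.c. Choose such an $h_{n+1}>h_n$. There is a countable set of $\nu<\xi$ such that $d$ forces $x\res h_{n+1}\subsetneq x_\nu$ for one of them. Use $(*)_\xi$ to add entries $(\emptyset,\nu,\tau)$ for all these $\nu$, obtaining $w_{n+1}$. The union of the $w_n$ and $h=\sup_n h_n$ are as required.
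\end{proof}

\begin{lemma}\label{extend}
$(*)_\mu$ holds.
\end{lemma}

\begin{proof}
We argue by induction, so fix $\nu$ and assume $(*)_\nu$. In this proof all extensions are $(\nu+1)$--extensions.

\begin{claim}
For every $\xi\le\nu$, every valid sketch has an extension in which all proper initial segments of $x_\nu$ lying in $T_\xi$ are forced to be covered.
\end{claim}

\begin{proof}
Let $y$ name the longest initial segment of $x_\nu$ all of whose proper initial segments are in $T_\xi$. We treat one at a time the members $d$ of a maximal antichain deciding the length $\ell$ and the base $\xi_0\le\xi$ of $y$. Note that $\ell\le\xi_0$.

Suppose $\ell$ has a small cofinal subset. For each $j$ in it, $d$ forces $y\res j\in T_\xi$, so countably many applications of $(*)_\nu$ ensure that $y\res j$ is covered. This suffices.

Now suppose $\cf(\ell)=\lambda$. By Lemma \ref{fresh}, applied over $V'$, $d$ forces $y\in V'[G_{\xi_0}]$. Refining the antichain, we may assume that $d$ forces $y=x_{\nu'}$, where $d$ and $\nu'$ are as in the conclusion of (H3) for $\xi_0$. Then $d_0=d\res\xi_0$ already forces that $x_{\nu'}$ has base $\xi_0$. Since $y\subseteq x_\nu$, no height lies in $(\nu,\nu']$.

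Make $\xi_0$ a barrier by Lemma \ref{barrier}, and let $\eta=\varphi(\xi_0)$. Apply Lemma \ref{approach} to $d_0$ and $x_{\nu'}$, obtaining an extension and some $h<\ell$. Then apply Lemma \ref{fit} to $d_0$ and $x_{\nu'}\res h$, obtaining $\rho$. Assume $d_0\in G$. By (V2), whether $x_{\nu'}\res h$ is covered depends only on $G_\eta$. If it is covered, then so are all proper initial segments of $x_{\nu'}$.

So let $A$ be an antichain which is maximal among the extensions of $d_0$ in $\CC_\eta$ forcing that $x_{\nu'}\res h$ is not covered. We add one entry for each $d'\in A$.
\begin{itemize}
\item If $\nu'<\eta$, add $(d',\nu',\tau)$, where $\tau$ is $\rho$ followed by zeros.
\item If $\nu'\ge\eta$, let $\eta'$ be the least member of $\ran(\varphi)\cup\{\mu\}$ above $\nu'$. Add $(d',\nu',u)$, where $\ell(u)=\ell$, $b(u)=\eta$, $|u|$ is an unused level in $E_0\cap(\nu',\eta')$, $\col(u)=z(|u|)$ and $\rho\subseteq t^*(u)$. Such a port exists by (H1) and (G1).
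\end{itemize}

The new entries have incompatible Cohen conditions. Each gives the correct offset to $x_{\nu'}\res j$ for $j<h$, and is the only entry covering $x_{\nu'}\res j$ for $j\ge h$. Thus (V1) holds. They are $\eta$--tame, which gives (V2) for barriers $\zeta\ge\xi_0$. For barriers $\zeta<\xi_0$, every member of $T_\zeta$ which they cover was covered before, by (i) and (iii) of Lemma \ref{approach}. Clause (V3) follows from (H3) and the choice of $\eta'$. Finally, the new entries are below every height greater than $\nu$, since such a height exceeds both $\eta$ and $\nu'$.
\end{proof}

Apply the claim with $\xi=\nu$, and then make $\nu+1$ a barrier. By Lemma \ref{fit} there is a term $\tau$ below $\varphi(\nu+1)$ such that $(x_\nu,\tau)$ is forced to fit the resulting sketch. Add $(\emptyset,\nu,\tau)$. Clause (V1) holds by the choice of $\tau$. Clause (V2) holds for barriers $\zeta\le\nu$ by the claim, and for barriers $\zeta>\nu$ because the new entry is below $\varphi(\zeta)$.
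\end{proof}

\section{An iteration with models as side conditions}\label{iteration}

We return to $V$. We define posets $\PP_a$ for closed $a\subseteq\kappa$, together with a list of $\alpha$--codes, a parameter $W_\alpha$ and sets $S^0_\alpha\supseteq S^1_\alpha\supseteq S^2_\alpha$ for each $\alpha<\kappa$. The poset $\PP_a$ depends on the objects with index in $a$, and the objects with index $\alpha$ depend on $\PP_{a_\alpha}$. So this is a recursion on $\alpha$.

Suppose $\PP_{a_\alpha}$ is defined; it will have size $\mu$. An \emph{$\alpha$--code} is a sequence $\langle B_j:j<\ell\rangle$, where $\ell<\mu$ and each $B_j$ is a subset of $\PP_{a_\alpha}\times\CC$ of size at most $\lambda$. If $H$ is $\PP_{a_\alpha}$--generic, the code determines a $\CC$--name in $V[H]$ for the binary sequence whose $j$th digit is $1$ exactly when $B_j$ meets $H\times G$. There are $\mu$ codes. List them, with repetitions, so that the $\nu$th has length $\ell_\nu\le\nu$ and mentions only Cohen conditions in $\CC_\nu$. Let $x_\nu$ be the name it determines. The index $\alpha$ will be clear from the context.

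Let $W_\alpha$ be the tuple consisting of $\alpha$, $\PP_{a_\alpha}$, this list, and $\langle W_\beta,S^0_\beta,S^1_\beta:\beta<\alpha\rangle$. For $i\le2$, let $S^i_\alpha$ be the set of heights of models containing $W_\alpha$ and all $S^j_\alpha$ with $j<i$.

\begin{definition}\label{precondition}
A \emph{precondition} on a closed set $a$ is a tuple
$$p=(t,\ \langle X_\delta:\delta<\mu\rangle,\ \langle g_\beta,\psi_\beta,k_\beta:\beta\in a\rangle)$$
with the following properties.
\begin{itemize}
\item[(a)] $t$ is a stem system.
\item[(b)] Each $X_\delta$ is a subset of $a$, and $X_\delta=\emptyset$ outside a small set of $\delta$. For all $\delta<\mu$ and $i<\lambda$, the set $\{\beta\in X_\delta:z_\beta(\delta)=i\}$ is small.
\item[(c)] Let $\Lambda_\beta=\{\delta:\beta\in X_\delta\}$. Then $w_\beta=(g_\beta,\psi_\beta,\Lambda_\beta)$ is a sketch relative to $z_\beta$, the lengths of the $\beta$--codes and the sets $S^i_\beta$. Also, $k_\beta$ is a small partial function from $\lambda$ to $2$. The set $\supp(p)$ of those $\beta$ for which $g_\beta$, $\psi_\beta$ or $k_\beta$ is nonempty is small.
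\item[(d)] $a_\beta^\varepsilon\subseteq X_\varepsilon$ whenever $\varepsilon$ is in $\Lambda_\beta\cup\ran(\psi_\beta)$ or is the level of a port entry of $w_\beta$.
\end{itemize}
\end{definition}

We write $t^p$, $X^p_\delta$, $w^p_\beta$ and so on. A precondition $q$ \emph{extends} $p$ if each of the objects $t^q(u)$, $X^q_\delta$, $g^q_\beta$, $\psi^q_\beta$, $k^q_\beta$ includes the corresponding object of $p$. Unions of preconditions are taken in the same componentwise sense. For closed $b\subseteq a$, the restriction $p\res b$ is obtained by keeping $t$, intersecting each $X_\delta$ with $b$ and discarding the coordinates outside $b$. We regard preconditions on $b$ as preconditions on $a$.

\begin{definition}
$\PP_a$ consists of the preconditions $p$ on $a$ such that, for all $\beta\in\supp(p)$, $p\res a_\beta$ belongs to $\PP_{a_\beta}$ and forces that $w^p_\beta$ is valid.
\end{definition}

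Validity refers to the names given by the $\beta$--codes and to the union $t^*$ of the stem systems in the generic filter. Restrictions of conditions are conditions. Each $X_\delta$ has size at most $\lambda$, so $|\PP_{a_\alpha}|=\mu$ and $|\PP_\kappa|=\kappa$. The functions $k_\beta$ serve only to make $2^\lambda$ large.

\subsection{General facts}

\begin{lemma}\label{criterion}
Let $p$ be a precondition on $a$. Suppose that, for all $\beta\in\supp(p)$, every member of $\PP_{a_\beta}$ extending $p\res a_\beta$ forces that $w^p_\beta$ is valid. Then $p\in\PP_a$.
\end{lemma}

\begin{proof}
By induction on $\beta\in a$, $p\res a_\beta$ is a condition. If $\beta\in\supp(p)$, it therefore forces that $w^p_\beta$ is valid.
\end{proof}

\begin{lemma}\label{basic}
Let $b\subseteq a$ be closed sets.
\begin{itemize}
\item[(1)] The union of a small decreasing sequence in $\PP_a$ is in $\PP_a$.
\item[(2)] If $p\in\PP_a$ and $s\in\PP_b$ extends $p\res b$, then $p\cup s\in\PP_a$. Hence $\PP_b$ is a complete suborder of $\PP_a$.
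\item[(3)] Suppose in \textup{(2)} that $b=a_\alpha$ with $\alpha\in a$. Let $w'$ be a sketch obtained by adding entries and caps to $w^p_\alpha$. If $s$ forces that $w'$ is valid and the sets $X^s_\varepsilon$ satisfy \textup{(d)} for $w'$, then replacing $w^p_\alpha$ by $w'$ in $p\cup s$ gives a condition.
\item[(4)] $\PP_a$ has the $\mu^+$--chain condition.
\end{itemize}
\end{lemma}

\begin{proof}
In (1)--(3) the object described is a precondition, and Lemma \ref{criterion} applies to it.

For (4), consider $\mu^+$ conditions. Since $\mu^\lambda=\mu$, we may assume that the sets $\supp(p)\cup\bigcup_\delta X^p_\delta$ form a $\Delta$--system, that all the conditions have the same stem system, and that they have the same $w_\beta$ and $k_\beta$ for $\beta$ in the root. The union of two of them is a precondition which agrees at each coordinate with one of the two. By Lemma \ref{criterion} it is a condition.
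\end{proof}

Note that $\PP_\emptyset$ is the poset of stem systems, so (G1) and (G2) hold in any extension by $\PP_a$.

\begin{lemma}\label{addmodel}
Let $N$ be a model containing $a$ and $\langle W_\beta,S^0_\beta,S^1_\beta:\beta\in a\rangle$, and let $p\in\PP_a\cap N$. Setting $X_{\delta_N}=N\cap a$ gives a condition extending $p$.
\end{lemma}

\begin{proof}
Clause (b) follows from Lemma \ref{colours}. For $\beta\in N\cap a$ we have $\delta_N\in S^2_\beta$ and $a_\beta^{\delta_N}\subseteq N\cap a$. Everything in $w^p_\beta$ is below $\delta_N$, so the new height does not affect validity.
\end{proof}

The trace of $X^p_\delta$ on a model of height greater than $\delta$ need not belong to that model. The colouring lets us reflect conditions in spite of this.

\begin{lemma}\label{reflect}
Let $M$ be a model of height $\varepsilon$ containing $a$, $\PP_a$ and a set $D\subseteq\PP_a$. For every $p\in D$ there is $s\in D\cap M$ such that
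\begin{itemize}
\item[(i)] $t^p(u)\subseteq t^s(u)$ whenever $|u|<\varepsilon$;
\item[(ii)] for $\beta\in M\cap a$, $k^p_\beta\subseteq k^s_\beta$ and all entries and caps of $w^p_\beta$ below $\varepsilon$ are in $w^s_\beta$;
\item[(iii)] $\Lambda^p_\beta\cap\varepsilon\subseteq\Lambda^s_\beta$ for all $\beta\in\supp(s)$.
\end{itemize}
We say that such an $s$ \emph{reflects $p$ into $M$}.
\end{lemma}

\begin{proof}
The parts of $p$ mentioned in (i) and (ii) form a small subset of $M$, and hence a member of $M$. Let $\Delta=\{\delta<\varepsilon:X^p_\delta\ne\emptyset\}$. For $\delta\in\Delta$ let
$$I_\delta=\{z_\beta(\delta):\beta\in\supp(p)\},\qquad
Z_\delta=\{\beta\in X^p_\delta\cap M:z_\beta(\delta)\in I_\delta\}.$$
These sets are small by (b), so $\langle I_\delta,Z_\delta:\delta\in\Delta\rangle\in M$. By elementarity, with $p$ as a witness, there is $s\in D\cap M$ satisfying (i) and (ii) and such that, for all $\delta\in\Delta$, we have $Z_\delta\subseteq X^s_\delta$ and $z_\beta(\delta)\in I_\delta$ for every $\beta\in\supp(s)$.

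If $\beta\in\supp(s)$ and $\delta\in\Lambda^p_\beta\cap\varepsilon$, then $\beta\in M$. Hence $\beta\in Z_\delta\subseteq X^s_\delta$, which proves (iii).
\end{proof}

\section{Proving Theorem \ref{main}}\label{proof}

Our main task is to show that $\mu$ is preserved. Call $\PP_a$ \emph{proper for models} if, for every model $N$ containing $a$ and $\PP_a$, every $q\in\PP_a$ with $N\cap a\subseteq X^q_{\delta_N}$ is $(N,\PP_a)$--generic. By Lemma \ref{addmodel} and the usual argument, this implies that $\PP_a$ preserves $\mu$.

\begin{lemma}\label{hypotheses}
Suppose $\PP_{a_\alpha}$ is proper for models and $H$ is generic for it. Let
$$E_i=\{\varepsilon\in S^i_\alpha:a_\alpha^\varepsilon\subseteq X^s_\varepsilon\text{ for some }s\in H\}.$$
Then \textup{(H1)--(H3)} hold in $V'=V[H]$.
\end{lemma}

\begin{proof}
Let $i<2$ and $\zeta<\mu$. By Lemma \ref{addmodel}, the set $D$ of those $s$ such that $a_\alpha^\varepsilon\subseteq X^s_\varepsilon$ for some $\varepsilon\in S^i_\alpha$ above $\zeta$ is dense. So $E_i$ is unbounded in $\mu$. Suppose $\zeta<\eta\in E_{i+1}$, and let $N$ witness $\eta\in S^{i+1}_\alpha$. Then $D\in N$ and $H$ contains an $N$--generic condition. Hence $H$ meets $D\cap N$, and a corresponding $\varepsilon$ can be found in $N$. This proves (H1).

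Clause (H2) follows from elementarity, since a restriction of a code is a code.

For (H3), say that $\nu$ is a \emph{$\xi$--index} if the $\nu$th code mentions only Cohen conditions in $\CC_\xi$. Every $\CC_\xi$--name $\dot y\in V'$ for a member of $2^\ell$ is equivalent to $x_\nu$ for some $\xi$--index $\nu$. To see this, take a $\PP_{a_\alpha}$--name $\dot Z$ for $\{(j,e)\in\ell\times\CC_\xi:e\Vdash\dot y(j)=1\}$. By density, $H$ contains an $N$--generic condition for a model $N$ containing $\dot Z$, $\ell$ and $\xi$. The sets
$$B_j=\{(s,e)\in N\cap(\PP_{a_\alpha}\times\CC_\xi):s\Vdash(j,e)\in\dot Z\}$$
form the required code.

Given $d$ and $\dot x$ as in (H3), let $\nu$ be the least $\xi$--index such that some $d'\le d$ forces $\dot x=x_\nu$, and fix such a $d'$. Suppose that $\eta\in E_0\cap[\xi,\nu]$, $\nu'<\eta$, and $e\le d'\res\xi$ forces $x_\nu\subseteq x_{\nu'}$. We may assume $e\in\CC_\eta$. Let $\langle B_j\rangle_j$ be the $\nu'$th code, and for $j<\ell$ let
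$$B^*_j=\{(s,f\res\xi):(s,f)\in B_j\text{ and }f\res[\xi,\mu)\text{ is compatible with }e\}.$$
This code is definable from $W_\alpha$, $\nu'$, $e$, $\ell$ and $\min(\xi,\nu')$. These parameters belong to any model witnessing $\eta\in S^0_\alpha$, so the code has an index $\nu^*<\eta$, which is a $\xi$--index.

Assume $e\res\xi\in G_\xi$. Then $x_{\nu^*}(j)=1$ if and only if $x_{\nu'}(j)=1$ for some generic continuation of $G_\xi$ containing $e$. This happens if and only if $x_\nu(j)=1$. Hence $d'\cup e\res\xi$ forces $\dot x=x_{\nu^*}$, contradicting the minimality of $\nu$.
\end{proof}

In this situation every small subset of $H$ has a lower bound in $H$. So if $w'$ is a valid sketch in $V[H]$, relative to the sets $E_i$, then $w'\in V$ and some $s\in H$ forces its validity and satisfies (d) for it. By Lemma \ref{basic}(3), the results of Subsection \ref{extending} can therefore be used to extend conditions at coordinate $\alpha$.

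\begin{definition}
A condition $q$ is \emph{prepared} if, for every $\alpha$ and every port entry $(d,\nu,u)$ of $w^q_\alpha$, the pair $(q\res a_\alpha,d)$ forces that $x_\nu\res j$ is covered by an entry of $w^q_\alpha$ below $b(u)$ for all $j<\lh t^q(u)$.
\end{definition}

\begin{lemma}\label{prepared}
If $\PP_{a_\alpha}$ is proper for models for all $\alpha\in a$, then the prepared conditions are dense in $\PP_a$.
\end{lemma}

\begin{proof}
Given $q_n$, apply Lemma \ref{restrict} successively to each of its port entries $(d,\nu,u)$, with $h=\lh t^{q_n}(u)$, taking unions at limits. Call the result $q_{n+1}$. Then $\bigcup_nq_n$ is prepared.
\end{proof}

Suppose we add to $q$ a condition reflecting it into a model. The result need not be a condition, because the new entries may conflict with the ports of $q$. Repairing one port requires further reflections, and these create new conflicts at other coordinates. The next definition describes the intermediate stages of this process.

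Fix a prepared $q\in\PP_a$ and a model $N$. Let $\Pi$ be the set of ports of the port entries of $q$. For $\beta\in a$ let
$$J_\beta=\{\gamma\in\Lambda^q_\beta:\gamma\ge\delta_N\text{ and }\beta\in\cl_\gamma(N\cap\kappa)\}.$$

\begin{definition}
A \emph{state over $(q,N)$} consists of a precondition $r$ on $a$ extending $q$, an ordinal $\varepsilon\in[\delta_N,\mu)$, a set $L\subseteq\Pi$, and sets $\Gamma_\beta\subseteq J_\beta\cap(\varepsilon+1)$ for $\beta\in a$, with the following properties.
\begin{itemize}
\item[(S1)] $L$ contains all ports in $\Pi$ of level less than $\varepsilon$ and none of level greater than $\varepsilon$. If $u\in\Pi\setminus L$, then $t^r(u)=t^q(u)$.
\item[(S2)] Every entry, cap or height of $w^r_\beta$ which is not in $w^q_\beta$ is below some $\gamma\in\Gamma_\beta$.
\item[(S3)] Let $A_\beta$ consist of the entries of $w^r_\beta$ which are below some $\gamma\in\Gamma_\beta$, together with the port entries $(d,\nu,u)$ of $w^q_\beta$ such that $u\in L$ and $b(u)\le\gamma$ for some $\gamma\in\Gamma_\beta$. Every member of $\PP_{a_\beta}$ extending $r\res a_\beta$ forces that $(A_\beta,\psi^r_\beta,\Lambda^r_\beta)$ is valid.
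\end{itemize}
\end{definition}

Here $L$ is the set of ports already repaired, and $\Gamma_\beta$ records the heights at which coordinate $\beta$ has been changed. If $b\subseteq a$ is closed, a state restricts in the obvious way to a state over $(q\res b,N)$.

\begin{lemma}\label{insert}
Consider a state as above. Let $b\subseteq a$ be closed, and let $M$ be a model of height $\varepsilon$ such that $\varepsilon\in J_\beta$ for all $\beta\in M\cap b$. Suppose $p\in\PP_b$ extends $r\res b$ and $s\in\PP_b\cap M$ reflects $p$ into $M$. Replacing $r$ by $r\cup s$, and adding $\varepsilon$ to $\Gamma_\beta$ for all $\beta\in M\cap b$, gives a state.
\end{lemma}

\begin{proof}
Since $s\in M$, it involves only ports of level less than $\varepsilon$ and coordinates in $M\cap b$, and its sketches are below $\varepsilon$. Its stems extend those of $r$ at these ports. This gives (a), (b), (d), (S1) and (S2). It remains to check (c) and (S3) at $\beta\in M\cap b$.

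By Lemma \ref{reflect}(ii), $k^r_\beta\subseteq k^s_\beta$, and the entries and caps of $w^r_\beta$ below $\varepsilon$ are in $w^s_\beta$. The others come from $q$. Since $\varepsilon\in\Lambda^q_\beta$, the remaining caps lie entirely above $\varepsilon$, and by \eqref{notheight} the remaining port entries have level greater than $\varepsilon$. In particular the new $A_\beta$ is $g^s_\beta$.

If $\beta\notin\supp(s)$, then $w^r_\beta$ has no caps or entries below $\varepsilon$. The new heights then give a sketch, and (S3) is trivial. If $\beta\in\supp(s)$, then by Lemma \ref{reflect}(iii) the part of the union below $\varepsilon$ is exactly $w^s_\beta$, so again we have a sketch. Now $s\res a_\beta$ forces that $w^s_\beta$ is valid. The additional barriers have values at least $\varepsilon$, so they impose nothing on entries below $\varepsilon$.
\end{proof}

\begin{lemma}\label{mainlemma}
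The following hold for every closed $a\subseteq\kappa$.
\begin{itemize}
\item[$(1)_a$] If $q\in\PP_a$ is prepared, $N$ is a model and $r$ is the precondition of a state over $(q,N)$, then some member of $\PP_a$ extends $r$.
\item[$(2)_a$] $\PP_a$ is proper for models.
\end{itemize}
\end{lemma}

\begin{proof}
We prove both statements for $a$, assuming them for $a_\alpha$ whenever $\alpha\in a$. By induction on $\alpha$ they then hold for all $a_\alpha$, and hence for all closed sets.

We first derive $(2)_a$ from $(1)_a$. Let $N$ and $q$ be as in the definition of properness for models, and let $D\in N$ be dense and open. We show that an arbitrary extension of $q$ is compatible with a member of $D\cap N$. By Lemma \ref{prepared} we may assume that this extension, which we again call $q$, is prepared and belongs to $D$. Let $s\in D\cap N$ reflect $q$ into $N$. There is a trivial state with $r=q$, $\varepsilon=\delta_N$, $L=\{u\in\Pi:|u|<\delta_N\}$ and all $\Gamma_\beta$ empty. Lemma \ref{insert} turns it into a state with precondition $q\cup s$. By $(1)_a$, $q$ and $s$ are compatible.

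For $(1)_a$ we use the following.

\begin{claim}
Consider a state and a port $u\in\Pi\setminus L$ of least level. There is a state with ordinal $|u|$ and set of ports $L\cup\{u\}$, whose precondition and sets $\Gamma_\beta$ extend the given ones.
\end{claim}

\begin{proof}
We may raise $\varepsilon$ to $|u|$. Call $\alpha$ an \emph{owner} of $u$ if $w^q_\alpha$ has a port entry $(d,\nu,u)$ and $b(u)\le\gamma$ for some $\gamma\in\Gamma_\alpha$. If there is no owner, adding $u$ to $L$ changes no $A_\beta$, and we are done.

An owner $\alpha$ belongs to $\cl_\varepsilon(N\cap\kappa)$ and satisfies $z_\alpha(\varepsilon)=\col(u)$. By Lemma \ref{colours} it is unique. Fix $\alpha$, $d$, $\nu$ and $\gamma$ as above. By \eqref{notheight}, $\varepsilon\notin\Lambda^q_\alpha$. Hence $\Gamma_\alpha\subseteq\varepsilon$ and, using (D), all entries in $A_\alpha$ are below $\varepsilon$.

\smallskip
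\emph{Finding a new stem.} By $(1)_{a_\alpha}$, applied to the restricted state, there is $q'\in\PP_{a_\alpha}$ extending $r\res a_\alpha$. Work in $V[H]$, where $q'\in H$. Both $w^q_\alpha$ and $(A_\alpha,\psi^r_\alpha,\Lambda^r_\alpha)$ are valid sketches there, relative to the sets $E_i$ of Lemma \ref{hypotheses}. Let $\xi\le\gamma$ be the barrier given by (V3) for $(d,\nu,u)$.

Apply Lemmas \ref{extend}, \ref{approach} and \ref{fit} to the second sketch. We obtain an extension $w'=(A',\psi',\Lambda^r_\alpha)$ whose new entries and caps are below $\gamma$, an ordinal $h$ with $\lh t^q(u)<h<\ell(u)$, and a term $\rho$ below $b(u)$, such that $d$ forces:
\begin{itemize}
\item[(I)] $(x_\nu\res h,\rho)$ fits $w'$, all proper initial segments of $x_\nu\res h$ are covered in $w'$, and $x_\nu\res h\notin T_\zeta$ for every barrier $\zeta<\xi$ of $w'$.
\end{itemize}
We claim that $d$ also forces:
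\begin{itemize}
\item[(II)] $x_\nu\res h$ is not covered in $w'$.
\end{itemize}
Otherwise, by Lemma \ref{approach}(ii), the covering entry has a sequence $x_{\nu'}\supseteq x_\nu$. This entry is $\gamma'$--tame for some $\gamma'\in\Gamma_\alpha$ with $\gamma'\ge\gamma$. By (V3) for $w^q_\alpha$, $x_\nu$ is not $\gamma'$--old. So the entry is not below $\gamma'$, and we may choose $\gamma'$ so as to conclude that it is a port entry of $w^q_\alpha$ with base at most $\gamma'$. All proper initial segments of $x_{\nu'}$ are then $\gamma'$--old, so $x_{\nu'}=x_\nu$. This contradicts \eqref{distinct}.

\smallskip
\emph{Reflecting below $u$.} The filter $H$ has already extended the stem of $u$ in its own way, so we now discard all information at levels from $\varepsilon$ on. Let $w^-$ be $w'$ without the caps and heights which are not below $\varepsilon$. This is a valid sketch, and it has the same entries and the same barriers $\zeta\le\xi$ as $w'$.

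Back in $V$, let $D$ be the set of $s\in\PP_{a_\alpha}$ which satisfy (d) for $w^-$, force that $w^-$ is valid, and force that $d$ forces (I) and (II) for $w^-$. Some $p\in D$ extends $q'$. Let $M$ witness $\varepsilon\in S^0_\alpha$. The parameters $w^-$, $d$, $\nu$, $\xi$, $h$ and $\rho$ are in $M$; this is where we use $\nu<|u|$. Hence $D\in M$.

Let $s\in D\cap M$ reflect $p$ into $M$. If $\beta\in M\cap a_\alpha=a_\alpha^\varepsilon$, then $\varepsilon\in\Lambda^q_\beta$ by (d) for $q$, and $\beta\in\cl_\varepsilon(N\cap\kappa)$ because $\alpha$ belongs to this set. So Lemma \ref{insert} applies to $s$. After applying it, make three more changes:
\begin{itemize}
\item add $A'$ and $\psi'$ at coordinate $\alpha$;
\item extend $t^q(u)$ to length $h$ by copying $\rho$ on $[\lh t^q(u),h)$;
\item add $u$ to $L$.
\end{itemize}

\smallskip
\emph{Verification.} The result is a precondition. Indeed, (d) holds at $\alpha$ because $s\in D$. Clause (D) holds because the new port entries are below $\gamma$, and all earlier ones below $\gamma$ were in $A_\alpha$. Clauses (S1) and (S2) are clear. By \eqref{notheight}, adding $\varepsilon$ to some of the $\Gamma_\beta$ has created no new owner of $u$. So the last three changes affect (S3) only at $\alpha$, where the new set of entries is $A'\cup\{(d,\nu,u)\}$.

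Consider a generic filter for $\PP_{a_\alpha}$ containing an extension of the restriction of the new precondition. It contains $s$ and $q\res a_\alpha$. So $w^-$ and $w^q_\alpha$ are valid, and $d$ forces (I) and (II). Since the entries in $A'$ are below $\varepsilon$, $w'$ is valid too. We check that it stays valid when $(d,\nu,u)$ is added.

For (V1), assume $d\in G$ and consider $x_\nu\res j$. If $j<\lh t^q(u)$, then since $q$ is prepared, this sequence is covered by an entry of $w^q_\alpha$ below $b(u)$. That entry is in $A'$, and it gives the same offset as $(d,\nu,u)$. If $\lh t^q(u)\le j<h$, then $[u](j)=[\rho](j)$ and we use (I). If $j\ge h$, then by (II) no entry in $A'$ covers $x_\nu\res j$.

For (V2), the added entry is $\varphi(\zeta)$--tame for all barriers $\zeta\ge\xi$. For barriers $\zeta<\xi$, (I) shows that it covers no new member of $T_\zeta$.

For (V3), every value of $\varphi$ not coming from $q$ is less than some $\gamma'\in\Gamma_\alpha$ with $\gamma\le\gamma'<|u|$, and $d$ forces that $x_\nu$ is not $\gamma'$--old.
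\end{proof}

Apply the claim repeatedly. At limit stages take unions of the preconditions, of the sets $L$ and of the sets $\Gamma_\beta$, and the supremum of the ordinals $\varepsilon$. This gives a state, because the sets $A_\beta$ increase and validity is preserved by small increasing unions. Since $\Pi$ is small, after fewer than $\lambda$ steps we reach a state with $L=\Pi$.

Let $r^*$ be its precondition. Now $A_\beta$ contains all entries of $w^q_\beta$ which are $\gamma$--tame for some $\gamma\in\Gamma_\beta$. By (S2), (S3) and Lemma \ref{glue}, every member of $\PP_{a_\beta}$ extending $r^*\res a_\beta$ forces that $w^{r^*}_\beta$ is valid. By Lemma \ref{criterion}, $r^*\in\PP_a$.
\end{proof}

\begin{corollary}\label{arithmetic}
$\PP_\kappa\times\CC$ preserves cofinalities and forces $2^{\aleph_0}=\mu$ and $2^\lambda=\kappa$.
\end{corollary}

\begin{proof}
By Lemmas \ref{basic} and \ref{mainlemma}, $\PP_\kappa$ preserves cofinalities and the equation $\mu^{\aleph_0}=\mu$. The c.c.c.\ forcing $\CC$ then makes $2^{\aleph_0}=\mu$. By density, the components $k_\beta$ yield $\kappa$ distinct members of $2^\lambda$. The opposite inequality follows by counting nice names, using the $\mu^+$--chain condition and $\kappa^\mu=\kappa$.
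\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $H\times G$ be generic for $\PP_\kappa\times\CC$. By Corollary \ref{arithmetic}, it suffices to embed into $U$ an arbitrary linear order $(\mu,\lhd)$ in $V[H][G]$.

A nice $\CC$--name for $\lhd$ is coded by a subset of $\mu$ in $V[H]$. By the $\mu^+$--chain condition and the choice of the sets $a_\alpha$, it belongs to $V'=V[H\cap\PP_{a_\alpha}]$ for some $\alpha<\kappa$.

For $\xi<\mu$ let $y_\xi$ be the concatenation of two--digit blocks indexed by $\zeta\le\xi$. The $\zeta$th block is $00$, $01$ or $11$ according as $\xi\lhd\zeta$, $\xi=\zeta$ or $\zeta\lhd\xi$. If $\xi\lhd\xi'$, then $y_\xi\le y_{\xi'}$ pointwise on their common domain, and they differ in block $\min(\xi,\xi')$. So there is a first $j$ at which they differ, and $y_\xi(j)=0$, $y_{\xi'}(j)=1$.

By the c.c.c., each $y_\xi$ lies in $V'[G_\eta]$ for some $\eta<\mu$. By (H3) it is the interpretation of some $x_\nu$. By Lemma \ref{extend} and density, some $p\in H$ has a plain entry $(\emptyset,\nu,\tau_\xi)$ at coordinate $\alpha$. Define $F(\xi)=[\tau_\xi]\in U$.

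Suppose $\xi\lhd\xi'$ and let $j$ be as above. The two chosen entries occur in a single member of $H$, so (V1) gives
$$F(\xi)(i)-y_\xi(i)=F(\xi')(i)-y_{\xi'}(i)\qquad\text{for all }i\le j.$$
Thus $F(\xi)$ and $F(\xi')$ agree below $j$, and $F(\xi')(j)=F(\xi)(j)+1$. Hence $F$ is an order embedding.
\end{proof}

\section{Applications: universality and the size of the continuum}\label{applications}

We finish by checking that Theorems \ref{KS} and \ref{main} complement each other exactly when $\cont$ is regular.

\begin{proposition}\label{necessary}
Suppose $\cont$ is regular, $2^{<\cont}>\cont$, and there is a universal linear order of size $\cont$. Then $\cont=2^{<\lambda}=\lambda^+$ for some uncountable regular cardinal $\lambda$.
\end{proposition}

\begin{proof}
Let $\lambda<\cont$ be least with $2^\lambda>\cont$. Then $\lambda$ is uncountable and $2^{<\lambda}=\cont$. By Theorem \ref{KS}, $\lambda^+=\cont$. If $\lambda$ were singular, then $2^\lambda=(2^{<\lambda})^{\cf(\lambda)}=2^{\cf(\lambda)}=\cont$, a contradiction.
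\end{proof}

\begin{corollary}
Assume \textup{GCH}, and let $\mu$ be a regular cardinal. The following are equivalent.
\begin{itemize}
\item[(1)] In some cofinality--preserving generic extension, $\cont=\mu<2^{<\cont}$ and there is a universal linear order of size $\cont$.
\item[(2)] $\mu$ is the successor of an uncountable regular cardinal.
\end{itemize}
When they hold, $2^{<\cont}$ can be made equal to any prescribed cardinal of cofinality greater than $\mu$.
\end{corollary}

\begin{proof}
Proposition \ref{necessary} shows that (1) implies (2). The rest follows from Theorem \ref{main}.
\end{proof}

\begin{corollary}
If \textup{ZFC} is consistent, then so is the statement that there is a universal linear order of size continuum but no saturated dense linear order of that size.
\end{corollary}

\begin{proof}
A $\lambda^+$--saturated dense linear order contains a binary tree of nested intervals of height $\lambda$, with a point in the intersection along each branch. So it has at least $2^\lambda$ points. In the model of Theorem \ref{main} we have $\cont=\lambda^+<2^\lambda$.
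\end{proof}

Our results say nothing about a singular continuum. We also do not know whether there can be universal linear orders of both sizes $\aleph_1$ and $\aleph_2$ when $2^{\aleph_0}=\aleph_2<2^{\aleph_1}$.

\end{document}
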